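\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Divh}{{\rm div}_h}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intTO}[1]{\int_0^\tau\!\!\int_\Omega #1 \dx\dt}
\DeclareMathOperator*{\esssup}{ess\,sup}


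\begin{document}

\title{Low Froude number and shallow water limits\\ for free surface flows with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider water under a layer of air, described by weak solutions of the incompressible Navier--Stokes system with gravity and discontinuous density. There is no surface tension, and the interface need not be regular or a graph. When the Froude number, the viscosity and the air density vanish, solutions with ill-prepared data converge to the Euler flow under a rigid lid, both at finite depth and in the shallow regime. At Froude number one we obtain the Saint-Venant system, with a moving shoreline allowed, and the water wave system. The proofs combine a relative entropy built on the pressure of the target flow with decay estimates for surface waves that are uniform in the depth.
\end{abstract}

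\section{Introduction}
\label{i}

The motion of water and air under gravity can be described by the \emph{volume fraction} of water $\chi=\chi(t,x)\in[0,1]$ and the \emph{velocity} $\vu=\vu(t,x)$. They satisfy
\begin{gather}
\partial_t\chi+\Div(\chi\vu)=0,\qquad \Div\vu=0,\qquad \vr=\chi+\kappa(1-\chi), \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p=\Div\big(2\mu(\chi)\D\vu\big)-g\chi\vc{e}_3,
\qquad g=\frac1{\delta\ep^2}. \label{i2}
\end{gather}
Here $\D\vu$ is the symmetric gradient, and the constant part of the weight has been included in $p$. We write $x=(x_h,z)$. The fluids fill the container
\begin{equation}\label{i3}
\Omega=\{x_h\in\R^2,\ \delta b(x_h)<z<1\},
\end{equation}
and slip along its bottom and ceiling:
\begin{equation}\label{i4}
\vu\cdot\vc{n}|_{\partial\Omega}=0,\qquad [\mu\,\D\vu\cdot\vc{n}]_{\rm tan}|_{\partial\Omega}=0 .
\end{equation}
At rest the water lies below $z=0$, so the region $\{b>0\}$ is dry land.

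The problem has four characteristic numbers: the \emph{Froude number} $\ep\in(0,1]$, the \emph{aspect ratio} $\delta\in(0,1]$, the \emph{density ratio} $\kappa\in[0,1)$, and the \emph{inverse Reynolds number} $\nu\in[0,1]$. The last one enters through the hypothesis
\begin{equation}\label{i5}
0\le\mu(\chi)\le\nu(\chi+\delta).
\end{equation}
This allows $\mu=\nu\vr$ if $\kappa\le\delta$. It also allows the one-fluid problem $\kappa=0$, $\mu=\nu\chi$.

Our first concern is the limit $\ep\to0$ over the flat bottom $b=-1$, in the regime
\begin{equation}\label{i6}
\nu\to0,\qquad \kappa=o(\delta\ep^2),\qquad \mbox{and either } \delta=1 \mbox{ or } \delta\to0 .
\end{equation}
The data are \emph{ill-prepared}: the surface is displaced by an amount of order $\delta\ep$, and it moves with the vertical velocity of a wave of that height. Such waves carry a finite part of the energy and travel at speed $1/\ep$. Once they have left, the surface should act as a wall. One therefore expects the Euler system with a \emph{rigid lid},
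\begin{equation}\label{i7}
\partial_t\vv+\vv\cdot\Grad\vv+\Grad\Pi=0,\quad \Div\vv=0\quad\mbox{for } -\delta<z<0,\qquad v_3|_{z=-\delta}=v_3|_{z=0}=0 .
\end{equation}
If instead $\ep=1$ and $\delta\to0$, the expected limit is the \emph{Saint-Venant system} for the surface elevation $\zeta$ and the horizontal velocity,
\begin{equation}\label{i8}
\partial_t\zeta+\Divh\big((\zeta-b)\vv\big)=0,\qquad \partial_t\vv+\vv\cdot\nabla_h\vv+\nabla_h\zeta=0\qquad\mbox{in } \{\zeta>b\}.
\end{equation}
The boundary of the wet set $\{\zeta>b\}$ is the \emph{shoreline}. We justify both approximations, as well as the water wave system, starting from weak solutions of (\ref{i1})--(\ref{i4}).

The existing theory concerns smooth solutions. The shallow water limit for irrotational flows is due to Kano and Nishida \cite{KN}, Iguchi \cite{Ig}, and Alvarez-Samaniego and Lannes \cite{AL}, see also \cite{Lbook}. Vorticity was included by Castro and Lannes \cite{CL}. For viscous flows see the formal analysis of Gerbeau and Perthame \cite{GP} and the theorem of Bresch and Noble \cite{BN}. The convergence theorems in these works assume that the depth is bounded away from zero. With a shoreline, Lannes and M\'etivier \cite{LM} solved (\ref{i8}) in one dimension, and de Poyferr\'e \cite{dP} obtained a priori estimates for the Euler system, but neither paper passes from one system to the other.

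The rigid lid limit was studied by M\'esognon-Gireau \cite{MG} for irrotational waves, where the limit flow is trivial, and by Duch\^ene \cite{Du} and Bresch and M\'etivier \cite{BM} within shallow water models. Oliver \cite{Ol} takes the lid as the starting point. Masmoudi and Rousset \cite{MR} proved the inviscid limit for regular free surface flows. The air was removed by Cheng, Coutand and Shkoller \cite{CCS}, Pusateri \cite{Pu} and Lannes \cite{La} with the help of surface tension, without which the inviscid two-fluid problem is ill posed \cite{Eb}. To our knowledge, none of these limits has been obtained for weak solutions or for data converging only in the energy norm, and the justification of (\ref{i8}) with a shoreline has been open even for smooth solutions.

We follow the strategy used by Feireisl and Novotn\'y \cite{FN} for compressible rotating fluids, cf.\ also Masmoudi \cite{Ma} and Feireisl, Klingenberg and Markfelder \cite{FKM}. A weak solution is compared, by means of a relative entropy, with the sum of the target flow and a frequency truncated linear wave. The wave is then removed by estimates of oscillatory integrals whose phase depends on the scaling parameters.

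The obstacle is that (\ref{i1}), (\ref{i2}) has no strictly convex internal energy, and nothing controls the area of the interface. We replace the internal energy by the volume between the two interfaces, weighted by the \emph{pressure of the target flow}, which is continued to negative values in the air. This functional has two precursors. Fischer and Hensel \cite{FH} use a weighted volume, together with an interfacial energy, for viscous flows with surface tension. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} use the pressure to measure the distance between two Lipschitz solutions of the free boundary Euler system.

Section \ref{p} introduces the weak solutions and the relative entropy inequality, and Section \ref{m} states the results. Section \ref{e} turns the inequality into a stability estimate with constants independent of the four parameters. Surface waves are analysed in Section \ref{d}. The low Froude number limit is carried out in Section \ref{c}, and the limits at Froude number one in Section \ref{f}.

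\section{Preliminaries, weak solutions, relative entropy inequality}
\label{p}

We assume that $b$ is smooth, bounded with all its derivatives, and that $\delta b\le1/4$. A function on $[0,T]\times\Omega$, or on another spatial domain, is called \emph{regular} if it belongs to $C^1([0,T];W^{5,2})$. The symbol $\|\cdot\|_q$ denotes the norm of $L^q(\R^2)$, and
\[
\psi^\sharp(x_h)=\sup_{\delta b(x_h)<z<1}|\psi(x_h,z)| .
\]
By Sobolev's embedding, $\psi^\sharp\in L^2\cap L^\infty(\R^2)$ if $\psi\in W^{2,2}(\Omega)$.

\subsection{Static solution}

The state of rest is $\ochi=1_{\{z<0\}}$, $\vu=0$. We measure the distance of $\chi$ from a graph $z=\eta(x_h)$ by the function
\begin{equation}\label{p1}
d(\chi|\eta)(x_h)=\left(\int_{\delta b}^1|\chi-1_{\{z<\eta\}}|\,|z-\eta|\dz\right)^{1/2}.
\end{equation}
If $\chi=1_{\{z<\eta'\}}$ and both graphs lie in $\Omega$, then $d(\chi|\eta)=|\eta-\eta'|/\sqrt2$.

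\begin{Lemma}\label{L1}
For $0\le\chi\le1$ and any $\eta$, $\eta'$,
\begin{equation}\label{p2}
\int_{\delta b}^1|\chi-1_{\{z<\eta\}}|\dz\le2d(\chi|\eta),\qquad d(\chi|\eta')\le d(\chi|\eta)+|\eta-\eta'| .
\end{equation}
\end{Lemma}

\begin{proof}
Among functions of $z$ with values in $[0,1]$ and integral $m$, the moment against $|z-\eta|$ is smallest for the indicator of the interval of length $m$ centred at $\eta$. That moment is $m^2/4$, which gives the first inequality. Next,
\begin{multline*}
(\chi-1_{\{z<\eta'\}})(z-\eta')=(\chi-1_{\{z<\eta\}})(z-\eta)\\
+(\chi-1_{\{z<\eta\}})(\eta-\eta')+(1_{\{z<\eta\}}-1_{\{z<\eta'\}})(z-\eta').
\end{multline*}
Integration in $z$ yields $d(\chi|\eta')^2\le d(\chi|\eta)^2+2d(\chi|\eta)|\eta-\eta'|+\frac12|\eta-\eta'|^2$.
\end{proof}

\subsection{Finite energy weak solutions}

A pair $[\chi,\vu]$ is a \emph{finite energy weak solution} in $(0,T)\times\Omega$ if it has the following properties for a.a.\ $\tau\in(0,T)$. Values at $t=0$ are those of the initial data.
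\begin{itemize}
\item {\bf Regularity.} We have $0\le\chi\le1$ and
\[
\sqrt\vr\,\vu\in L^\infty(0,T;L^2(\Omega)),\qquad \sqrt\mu\,\D\vu\in L^2((0,T)\times\Omega).
\]
\item {\bf Equations.} For $r=\chi$ and for $r=\vr$,
\begin{equation}\label{p3}
\Big[\intO{r\psi}\Big]_0^\tau=\intTO{r(\partial_t\psi+\vu\cdot\Grad\psi)}
\end{equation}
for all $\psi\in C^1_c([0,T]\times\overline\Omega)$. Moreover,
\begin{multline}\label{p4}
\Big[\intO{\vr\vu\cdot\boldsymbol\psi}\Big]_0^\tau
=\intTO{\big(\vr\vu\cdot\partial_t\boldsymbol\psi+\vr\vu\otimes\vu:\Grad\boldsymbol\psi\big)}\\
-\intTO{\big(2\mu\D\vu:\Grad\boldsymbol\psi+g(\chi-\ochi)\psi_3\big)}
\end{multline}
for all $\boldsymbol\psi\in C^1_c([0,T]\times\overline\Omega;\R^3)$ with $\Div\boldsymbol\psi=0$ and $\boldsymbol\psi\cdot\vc n|_{\partial\Omega}=0$.
\item {\bf Energy.} The initial energy is finite, and
\begin{equation}\label{p5}
\Big[\intO{\Big(\frac12\vr|\vu|^2+g(\chi-\ochi)z\Big)}\Big]_0^\tau+\intTO{2\mu|\D\vu|^2}\le0 .
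\end{equation}
\end{itemize}
The potential energy in (\ref{p5}) equals $g\|d(\chi|0)\|_2^2$. The term $\ochi\vc e_3$ in (\ref{p4}) is a gradient and does not contribute.

If $\kappa>0$ and $\mu$ is continuous and positive, global solutions for solenoidal data of finite energy are given by the construction of Lions \cite[Chapter 2]{Li}. He treats other boundary conditions; for (\ref{i3}), (\ref{i4}) one uses a Galerkin basis adapted to slip and exhausts $\Omega$ by bounded containers. No proof below depends on this existence theory. The definition also covers energy admissible weak solutions of the inviscid system. With $\kappa=0$ and $\mu=\nu\chi$ it covers classical finite energy solutions of the one-fluid Navier--Stokes and Euler free boundary problems, $\D\vu$ being computed in the water.

\subsection{Relative entropy}

Fix a smooth function $\beta(z)$ with $\beta=1$ for $z\le1/2$ and $\beta=0$ for $z\ge3/4$. To a regular horizontal field $\vc w$ on $\Omega$ we associate
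\begin{equation}\label{p6}
\mathcal U[\vc w]=\big[\partial_z(\beta\vc G),\,-\beta\,\Divh\vc G\big],\qquad \vc G=\int_{\delta b}^z\vc w(t,x_h,z')\,{\rm d}z' .
\end{equation}
This field is solenoidal, tangent to $\partial\Omega$, and belongs to $C^1([0,T];W^{4,2}(\Omega))$. Suppose that, between the bottom and some graph, $\vc w$ is the horizontal part of a solenoidal field tangent to the bottom. Then $\mathcal U[\vc w]$ coincides with that field there, as long as $z\le1/2$.

Our test functions are $\vU=\mathcal U[\vc w]$ and a regular scalar function $Q$. We set
\begin{equation}\label{p7}
\Theta=gz-Q,\qquad \chi_*=1_{\{\Theta<0\}},\qquad D_\vU=\partial_t+\vU\cdot\Grad,\qquad \vc F=D_\vU\vU+\Grad Q .
\end{equation}
For an exact inviscid flow, $-\Theta$ is the pressure and $\vc F=0$ in the water. The \emph{relative entropy} is
\begin{equation}\label{p8}
\E=\frac1{2\delta}\intO{\vr|\vu-\vU|^2}+\Pot,\qquad \Pot=\frac1\delta\intO{(\chi-\chi_*)\Theta} .
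\end{equation}
Since $0\le\chi\le1$, we have
\[
(\chi-\chi_*)\Theta=|\chi-\chi_*|\,|\Theta|\ge\chi\Theta_+,\qquad \Theta_+=\max\{\Theta,0\}.
\]

\begin{Proposition}\label{P1}
Every finite energy weak solution satisfies, for a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{p9}
\begin{split}
\delta\big[\E\big]_0^\tau\le{}&\intTO{\Big(\frac\mu2|\Grad\vU|^2-\vr(\vu-\vU)\otimes(\vu-\vU):\Grad\vU\Big)}\\
&-\intTO{(\vu-\vU)\cdot\big(\chi\vc F+\kappa(1-\chi)D_\vU\vU\big)}\\
&+\intTO{(\chi-\chi_*)D_\vU\Theta}.
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
We expand
\begin{align*}
\delta\E={}&\intO{\Big(\frac12\vr|\vu|^2+g(\chi-\ochi)z\Big)}-\intO{\vr\vu\cdot\vU}+\frac12\intO{\vr|\vU|^2}\\
&-\intO{(\chi-\ochi)Q}+\intO{(\ochi-\chi_*)\Theta}.
\end{align*}
By (\ref{p2}) and (\ref{p5}), $\int|\chi-\ochi|\dz$ is bounded in $L^2(\R^2)$. The same is true of $\int|\ochi-\chi_*|\dz$, because $\ochi\ne\chi_*$ implies $g|z|\le|Q|$ and $|\Theta|\le|Q|$. Hence all the integrals converge.

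For the first integral we use (\ref{p5}). For the next three we use (\ref{p4}) with $\boldsymbol\psi=\vU$, (\ref{p3}) with $r=\vr$, $\psi=|\vU|^2/2$, and (\ref{p3}) with $r=\chi$, $\psi=Q$. These choices are justified by multiplying $\vc w$ and $Q$ by a horizontal cut-off and letting it tend to $1$. The operator (\ref{p6}) preserves compact support in $x_h$, and the bounds just noted allow the passage to the limit. The last integrand equals $\ochi\Theta-\min\{\Theta,0\}$, and its time derivative is $-(\ochi-\chi_*)\partial_tQ$ almost everywhere. Altogether,
\begin{align*}
\delta\big[\E\big]_0^\tau\le{}&\intTO{\Big(2\mu\D\vu:(\Grad\vU-\D\vu)-\vr(\vu-\vU)\cdot(\partial_t\vU+\vu\cdot\Grad\vU)\Big)}\\
&+\intTO{\Big(g(\chi-\ochi)U_3-(\chi-\chi_*)\partial_tQ-\chi\vu\cdot\Grad Q\Big)} .
\end{align*}
The integrand in the second line equals
\[
(\chi-\chi_*)D_\vU\Theta-\chi(\vu-\vU)\cdot\Grad Q+\vU\cdot\Grad\Psi,\qquad \Psi=\min\{\Theta,0\}-\min\{gz,0\}.
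\]
We have $|\Psi|\le|Q|$ and $\Grad\Psi=g(\chi_*-\ochi)\vc e_3-\chi_*\Grad Q$. Thus $\Psi\vU\in W^{1,1}(\Omega)$ and $\intO{\vU\cdot\Grad\Psi}=0$. It remains to use $\vr=\chi+\kappa(1-\chi)$ and the inequality $2\D\vu:(\Grad\vU-\D\vu)\le\frac12|\Grad\vU|^2$.
\end{proof}

\section{Main results}
\label{m}

\subsection{Low Froude number}

Let $b=-1$ and $\zeta_0\in L^2(\R^2)$. The limit $\vu_0$ of the initial velocities is taken as follows.
\begin{itemize}
\item {\bf Finite depth}, $\delta=1$. The field $\vu_0\in L^2(\R^2\times(-1,0);\R^3)$ is solenoidal and tangent to the bottom. Nothing is assumed at $z=0$. We let $\vv_0$ be its Helmholtz projection in the slab.
\item {\bf Shallow regime}, $\delta=\delta_\ep\to0$. Here $\vu_0=[\vu_{0,h}(x_h),0]$ with $\vu_{0,h}\in L^2(\R^2;\R^2)$. We let $\vv_0=[\vv_{0,h},0]$, where $\vv_{0,h}$ is the Helmholtz projection of $\vu_{0,h}$ in $\R^2$. By a solution of (\ref{i7}) we then mean a solution $\vv=[\vv_h(t,x_h),0]$, $\Pi=\Pi(t,x_h)$ of the planar Euler system.
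\end{itemize}
If $\vv_0\in W^{6,2}$, the classical theory (cf.\ Kato and Lai \cite{KL}) gives a regular solution $[\vv,\Pi]$. It is local in time in the first case and global in the second. The pressure is square integrable because its vertical mean is a double Riesz transform of the vertical mean of $\vv_h\otimes\vv_h$.

\begin{Theorem}\label{T1}
Let $b=-1$, let $\ep\to0$, and let the other parameters satisfy (\ref{i5}), (\ref{i6}). Suppose that (\ref{i7}) has a regular solution $[\vv,\Pi]$ on $[0,T]$ with $\vv(0)=\vv_0$. Let $[\chi_\ep,\vu_\ep]$ be finite energy weak solutions whose initial data satisfy
\begin{equation}\label{m1}
\frac1\delta\intO{\big|\sqrt{\vr_{0,\ep}}\,\vu_{0,\ep}-\ochi\vu_0\big|^2}+\frac{\|d(\chi_{0,\ep}|\delta\ep\zeta_0)\|_2^2}{\delta^2\ep^2}\to0 .
\end{equation}
Then
\begin{equation}\label{m2}
\esssup_{t\in(0,T)}\|d(\chi_\ep|0)\|_2\le C\delta\ep ,
\end{equation}
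and, for every $t_0\in(0,T)$ and every compact $K\subset\R^2$,
\begin{equation}\label{m3}
\esssup_{t\in(t_0,T)}\left[\frac1\delta\int_{K\times(-\delta,1)}\big|\sqrt{\vr_\ep}\,\vu_\ep-\ochi\vv\big|^2\dx+\frac{\|d(\chi_\ep|0)\|^2_{L^2(K)}}{\delta^2\ep^2}\right]\to0 .
\end{equation}
If $\zeta_0=0$ and $\vu_0=\vv_0$, the condition on $\kappa$ may be relaxed to $\kappa=o(\delta)$, and (\ref{m3}) holds with $t_0=0$ and $K=\R^2$.
\end{Theorem}

No relation is required between the rates at which $\ep$, $\delta$ and $\nu$ vanish. The wave part of the data is an arbitrary element of the energy space.

\subsection{Froude number one}

A \emph{regular solution} of (\ref{i8}) is a pair of regular functions $[\zeta,\vv]$ on $[0,T]\times\R^2$ that satisfies (\ref{i8}) in the wet set $W(t)=\{\zeta(t,\cdot)>b\}$, with
\begin{equation}\label{m4}
b-\zeta\ge c_*\min\{1,{\rm dist}(x_h,W(t))\}\quad\mbox{outside } W(t),\qquad c_*>0 .
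\end{equation}
The values on dry land are only an auxiliary extension. Condition (\ref{m4}) expresses that the surface meets the beach transversally, and it is void if there is no shoreline. An example is the oscillating lake of Thacker \cite{Th},
\[
b=\tfrac12|x_h|^2-1,\qquad \zeta=\vc X\cdot x_h-\tfrac12|\vc X|^2,\qquad \vv=\dot{\vc X},\qquad \ddot{\vc X}=-\vc X,
\]
with all functions truncated far from the water.

\begin{Theorem}\label{T2}
Let $\ep=1$, assume (\ref{i5}), and let $[\zeta,\vv]$ be a regular solution of (\ref{i8}) on $[0,T]$. For a finite energy weak solution $[\chi,\vu]$ set
\[
\mathcal I(t)=\frac1\delta\intO{\vr\,|\vu-[\vv,0]|^2}+\frac1{\delta^2}\|d(\chi|\delta\zeta)\|_2^2 .
\]
There are $\delta_0>0$ and $C$, depending only on $b$, $\zeta$, $\vv$ and $T$, such that
\begin{equation}\label{m5}
\esssup_{t\in(0,T)}\mathcal I(t)\le C\Big(\mathcal I(0)+\delta^2+\nu+\frac\kappa\delta\Big)\qquad\mbox{for } \delta\le\delta_0 .
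\end{equation}
\end{Theorem}

By (\ref{p2}), the scaled depth $\delta^{-1}\int\chi\dz$ differs from $(\zeta-b)_+$ by at most $2\sqrt{\mathcal I}$ in $L^2(\R^2)$. The data $\chi_0=1_{\{z<\delta\zeta(0)\}}$, $\vu_0=\mathcal U[\vv(0)]$ satisfy $\mathcal I(0)\le C(\delta^2+\kappa/\delta)$, see (\ref{f3}) below.

Finally, let $\ep=\delta=1$. The \emph{water wave system}, with vorticity allowed, is
\begin{equation}\label{m6}
\begin{gathered}
\partial_t\vv+\vv\cdot\Grad\vv+\Grad P=-\vc e_3,\quad \Div\vv=0\quad\mbox{for } b<z<\eta,\qquad \vv\cdot\vc n|_{z=b}=0,\\
P=0,\quad \partial_t\eta+\vv_h\cdot\nabla_h\eta=v_3\quad\mbox{at } z=\eta .
\end{gathered}
\end{equation}
We call a solution \emph{regular} if $\eta$ is regular, $\inf(\eta-b)>0$, $\sup\eta<1/2$, and $\vv_h$ and $P+z$ are restrictions of regular functions on $\Omega$. We continue $\vv$ into the air as $\mathcal U[\vv_h]$.

\begin{Theorem}\label{T3}
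Let $\ep=\delta=1$ and assume (\ref{i5}). Let $[\eta,\vv,P]$ be a regular solution of (\ref{m6}) on $[0,T]$ such that $P\ge c_*(\eta-z)$ in the water, with $c_*>0$. For a finite energy weak solution set
\[
\mathcal J(t)=\intO{\vr|\vu-\vv|^2}+\|d(\chi|\eta)\|_2^2 .
\]
Then $\esssup_{t\in(0,T)}\mathcal J(t)\le C(\mathcal J(0)+\nu+\kappa)$, where $C$ depends only on $b$, $T$ and the regular solution.
\end{Theorem}

The hypothesis on $P$ is the Rayleigh--Taylor sign condition together with positivity of the pressure inside the water. For $\nu=\kappa=0$ the theorem gives weak--strong uniqueness. Theorems \ref{T2} and \ref{T3} hold, with the same proofs, for one horizontal variable. All three theorems require slip at the bottom and apply as long as the target flow is regular; they do not cover no-slip boundary layers or bores.

\section{Uniform bounds}
\label{e}

The following estimate reduces each theorem to pointwise inequalities for the test functions.

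\begin{Proposition}\label{P2}
Let $L\ge1$ and $|b|\le L$. Suppose that there is a function $\eta(t,x_h)$ such that
\begin{equation}\label{e1}
|\eta|\le L\delta,\qquad \frac gL\le\frac{\Theta}{z-\eta}\le gL\quad\mbox{for } z\ne\eta .
\end{equation}
Suppose also that there are bounded functions $\lambda(t)\ge0$ and $f(t,x_h)\ge0$ such that
\begin{equation}\label{e2}
|\Grad\vU|\le\lambda,\qquad |\vc F|\le\lambda\sqrt{\Theta_+}+f,\qquad |D_\vU\Theta|\le\lambda|\Theta|+\frac f\ep
\end{equation}
in $(0,T)\times\Omega$. Then, for a.a.\ $\tau\in(0,T)$ and with $c=c(L)$,
\begin{multline}\label{e3}
\E(\tau)\le\exp\left(c\int_0^T\big(1+\lambda+\nu\lambda^2+\|f\|_\infty^2\big)\dt\right)\\
\times\left[\E(0)+c\int_0^T\Big(\|f\|_2^2+\nu\|(\Grad\vU)^\sharp\|_2^2+\frac\kappa\delta\|D_\vU\vU\|_{L^2(\Omega)}^2\Big)\dt\right].
\end{multline}
\end{Proposition}

\begin{proof}
By (\ref{e1}), $\chi_*=1_{\{z<\eta\}}$ almost everywhere, and
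\begin{equation}\label{e4}
\frac1L\,\Pot\le\frac{\|d(\chi|\eta)\|_2^2}{\delta^2\ep^2}\le L\,\Pot .
\end{equation}
For $z\ge2L\delta$ we have $\Theta\ge g\delta\ge1$. Splitting $\Omega$ at this height, we obtain, for any function $k=k(x_h)$,
\begin{equation}\label{e5}
\frac1\delta\intO{\chi k^2}\le3L\|k\|_2^2+\|k\|_\infty^2\,\Pot .
\end{equation}
We now estimate the space integrals in (\ref{p9}), divided by $\delta$.

\emph{Viscosity and convection.} By (\ref{i5}) and (\ref{e5}),
\[
\frac1\delta\intO{\mu|\Grad\vU|^2}\le c\nu\big(\|(\Grad\vU)^\sharp\|_2^2+\lambda^2\E\big).
\]
The term quadratic in $\vu-\vU$ is at most $2\lambda\E$.

\emph{Momentum residual.} We use $\chi\le\vr$, $\chi\Theta_+\le(\chi-\chi_*)\Theta$ and (\ref{e5}) to get
\[
\frac1\delta\intO{\chi|\vu-\vU||\vc F|}\le(1+\lambda)\E+\frac1{2\delta}\intO{\chi f^2}\le(1+\lambda+\|f\|_\infty^2)\E+c\|f\|_2^2 .
\]

\emph{Air.} Since $\kappa(1-\chi)\le\vr$,
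\[
\frac\kappa\delta\intO{(1-\chi)|\vu-\vU||D_\vU\vU|}\le\E+\frac\kappa{2\delta}\|D_\vU\vU\|^2_{L^2(\Omega)} .
\]

\emph{Transport of the interface.} By (\ref{p2}) and (\ref{e4}),
\[
\frac1\delta\intO{|\chi-\chi_*||D_\vU\Theta|}\le\lambda\Pot+\frac2{\delta\ep}\|f\|_2\|d(\chi|\eta)\|_2\le(\lambda+L)\E+\|f\|_2^2 .
\]

As $\E\in L^\infty(0,T)$, Gronwall's lemma gives (\ref{e3}).
\end{proof}

\section{Decay estimates and oscillatory integrals}
\label{d}

In this section and the next, $b=-1$. Small surface waves are described by a potential $\phi$ and an elevation $z=\delta\ep\zeta$ that solve
\begin{equation}\label{d1}
\Delta_x\phi=0,\qquad \partial_z\phi|_{z=-\delta}=0,\qquad \ep\partial_t\phi|_{z=0}+\zeta=0,\qquad \delta\ep\partial_t\zeta=\partial_z\phi|_{z=0}.
\end{equation}

\subsection{Spectral analysis and frequency cut-off}

Let the hat denote the Fourier transform in $x_h$, and put
\[
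E_\delta(\xi,z)=\frac{\cosh(|\xi|(z+\delta))}{\cosh(\delta|\xi|)},\qquad \omega_\delta(r)=\left(\frac{r\tanh(\delta r)}\delta\right)^{1/2}.
\]
We take real data $\zeta_\sigma$, $\varphi_\sigma$ whose Fourier transforms lie in $C_c^\infty(\R^2\setminus\{0\})$. The index $\sigma$ will measure the error made by this truncation. With $\omega=\omega_\delta(|\xi|)$, define
\begin{equation}\label{d2}
\hat\zeta=\hat\zeta_\sigma\cos\frac{\omega t}\ep+\omega\hat\varphi_\sigma\sin\frac{\omega t}\ep,\qquad
\hat\phi=E_\delta\Big(\hat\varphi_\sigma\cos\frac{\omega t}\ep-\frac{\hat\zeta_\sigma}\omega\sin\frac{\omega t}\ep\Big),\qquad \hat s=E_\delta\hat\zeta .
\end{equation}
Since $\partial_zE_\delta(\xi,0)=\delta\omega^2$, these functions solve (\ref{d1}). Owing to the cut-off, they are regular in the whole container, air included, and
\begin{equation}\label{d3}
\ep\partial_t\phi+s=0\quad\mbox{in } \Omega,\qquad s|_{z=0}=\zeta .
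\end{equation}

\subsection{Decay estimates}

We use van der Corput's lemma in the form given by Stein \cite[Chapter VIII, Section 1.2]{St}: if $\Phi$ is real and smooth, with $|\Phi''|\ge\Lambda>0$ on an interval $I$, then
\[
\left|\int_Ie^{{\rm i}\Phi}m\right|\le c\Lambda^{-1/2}\big(\|m\|_{L^\infty(I)}+\|m'\|_{L^1(I)}\big).
\]
The curvature $\omega_\delta''$ vanishes as $\delta\to0$, so it cannot give a uniform bound. As in \cite{FN}, we treat the near field and the far field separately.

\begin{Lemma}\label{L2}
Let $m\in C^1(\R^2)$ be supported in $\{0<r_1\le|\xi|\le r_2\}$. Then, for all $\delta\in(0,1]$, $t\ge0$ and $x_h\in\R^2$,
\[
\left|\int_{\R^2}e^{{\rm i}x_h\cdot\xi\pm{\rm i}t\omega_\delta(|\xi|)}m(\xi)\,{\rm d}\xi\right|\le C(r_1,r_2)\,\|m\|_{C^1}(1+t)^{-1/2}.
\]
\end{Lemma}

\begin{proof}
We may assume $t\ge1$. The function $\omega_\delta(r)$ extends smoothly to $(\delta,r)\in[0,1]\times[r_1,r_2]$, with $\omega_0(r)=r$, and its derivative in $r$ is positive on this compact set. Hence $\omega_\delta'\ge2c_1>0$ and $|\omega_\delta''|\le C$ there. In polar coordinates the phase is $\Phi=r|x_h|\cos\alpha\pm t\omega_\delta(r)$.

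{\bf Case} $|x_h|\le c_1t$. Here $|\partial_r\Phi|\ge c_1t$ and $|\partial_r^2\Phi|\le Ct$. One integration by parts in $r$ gives the bound $C\|m\|_{C^1}/t$.

{\bf Case} $|x_h|>c_1t$. Fix $r$. On the two arcs where $|\cos\alpha|\ge1/\sqrt2$, van der Corput's lemma bounds the integral in $\alpha$ by $C\|m\|_{C^1}(r|x_h|)^{-1/2}$. On the other two arcs $|\sin\alpha|\ge1/\sqrt2$, and integration by parts gives $C\|m\|_{C^1}(r|x_h|)^{-1}$. We conclude by integrating in $r$.
\end{proof}

Define the envelope of the wave by
\[
B(t,x_h)=\sum_{l=0}^3\Big((\Grad^l\phi)^\sharp+(\Grad^ls)^\sharp+(\ep\Grad^l\partial_ts)^\sharp\Big).
\]
Each derivative occurring here is a sum of integrals as in Lemma \ref{L2}, at time $t/\ep$. Their amplitudes are bounded in $C^1$ uniformly in $\delta$ and $z\in[-\delta,1]$. Using also Plancherel's identity and Sobolev's embedding in $z$, we get
\begin{equation}\label{d4}
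\|B(t)\|_\infty\le C_\sigma\Big(1+\frac t\ep\Big)^{-1/2},\qquad \|B(t)\|_2\le C_\sigma ,
\end{equation}
where $C_\sigma$ depends only on $\zeta_\sigma$ and $\varphi_\sigma$.

\section{Convergence}
\label{c}

We prove Theorem \ref{T1}, omitting the index $\ep$ on the solutions. Constants denoted by $C$ are independent of $\sigma$, while $C_\sigma$ may depend on it. Neither depends on $\ep$, $\delta$, $\nu$ or $\kappa$. We let first $\ep\to0$ and then $\sigma\to0$.

By (\ref{m1}) and (\ref{p2}), the initial energy is at most $C\delta$. Therefore (\ref{p5}) gives (\ref{m2}).

\subsection{Initial data decomposition}

Given $\sigma>0$, we can choose $\zeta_\sigma$ and $\varphi_\sigma$ as in Section \ref{d} so that
\begin{equation}\label{c1}
\|\zeta_0-\zeta_\sigma\|_2\le\sigma,\qquad \limsup_{\ep\to0}\frac1\delta\int_{\{-\delta<z<0\}}|\vu_0-\vv_0-\Grad\phi(0)|^2\dx\le\sigma^2 .
\end{equation}
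The first condition is met by density. For the second we distinguish the two regimes.

If $\delta=1$, then $\vu_0-\vv_0$ is the gradient of a harmonic function satisfying the Neumann condition at the bottom. Its Fourier transform is thus $a(\xi)[{\rm i}\xi,\partial_z]E_1(\xi,z)$ for some function $a$. Its squared $L^2$ norm is a constant multiple of $\int\omega_1^2|a|^2\,{\rm d}\xi$, and we approximate $a$ by $\hat\varphi_\sigma$ in this weighted norm.

If $\delta\to0$, the transform of $\vu_0-\vv_0$ is $a(\xi)[{\rm i}\xi,0]$, and we approximate $a$ in $L^2(|\xi|^2{\rm d}\xi)$. On the support of $\hat\varphi_\sigma$ we have $|[{\rm i}\xi,\partial_z]E_\delta-[{\rm i}\xi,0]|\le C_\sigma\delta$ for $-\delta<z<0$, and (\ref{c1}) follows.

\subsection{Test functions}

If $\delta=1$, we extend $\vv_h$ and $\Pi$ to regular functions on $\Omega$. If $\delta\to0$, they are independent of $z$ and need no extension. From now on $\vv$ stands for $\mathcal U[\vv_h]$, which is the Euler velocity for $z\le0$. The function
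\[
A(t,x_h)=\sum_{j=0}^1\sum_{l=0}^2\Big((\partial_t^j\Grad^l\vv)^\sharp+(\partial_t^j\Grad^l\Pi)^\sharp\Big)
\]
satisfies $\|A\|_2+\|A\|_\infty\le C$. We take
\begin{equation}\label{c2}
\vU=\vv+\vV,\qquad \vV=\mathcal U[\nabla_h\phi],\qquad Q=\Pi+\frac s\ep .
\end{equation}
Then $\vV=\Grad\phi$ for $z\le1/2$, and $|\vV|+|\Grad\vV|+\ep|\partial_t\vV|\le CB$ in $\Omega$.

\subsection{Relative entropy inequality}

We verify the hypotheses of Proposition \ref{P2}. Put
\[
Y=\delta\ep(B+\ep A),\qquad f_0=(A+B)(B+\ep A)+\ep A .
\]
Every term of $f_0$ contains a factor $B$ or a factor $\ep$, and another factor bounded in $L^2\cap L^\infty$. Hence (\ref{d4}) yields
\begin{equation}\label{c3}
\|f_0\|_2+\|f_0\|_\infty\le C_\sigma\Big(\big(1+t/\ep\big)^{-1/2}+\ep\Big).
\end{equation}

\subsubsection{The reference surface}

Let $\theta=\Theta/g=z-\delta\ep(s+\ep\Pi)$. Then $|\theta-z|\le Y$ and $|\partial_z\theta-1|\le Y$, and $Y\le\delta/4$ for small $\ep$. Consequently $\theta$ has exactly one zero $z=\eta(t,x_h)$ in each vertical column, and (\ref{e1}) holds with $L=2$. Since $\eta=\delta\ep(s+\ep\Pi)|_{z=\eta}$ and $s|_{z=0}=\zeta$,
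\begin{equation}\label{c4}
|\eta|\le Y,\qquad \Big\|\frac\eta{\delta\ep}-\zeta\Big\|_2\le\|BY+\ep A\|_2\le C_\sigma\ep .
\end{equation}

\subsubsection{Kinematic condition}

We have
\[
D_\vU\theta=(U_3-\delta\ep\partial_ts)-\delta\ep\,\vU\cdot\Grad s-\delta\ep^2D_\vU\Pi .
\]
The expression in parentheses vanishes at $z=0$, because $v_3=0$ there and because of the last equation in (\ref{d1}). Its modulus is therefore at most
\[
C(A+B)|z|\le C(A+B)(|\theta|+Y)\le C(A+B)|\theta|+C\delta\ep f_0 .
\]
The other two terms are bounded by $C\delta\ep f_0$ as well. Multiplying by $g$, we obtain
\begin{equation}\label{c5}
|D_\vU\Theta|\le C(A+B)|\Theta|+C\frac{f_0}\ep .
\end{equation}

\subsubsection{Momentum residual}

For $z\le1/2$, the singular terms $\partial_t\vV$ and $\Grad s/\ep$ cancel by (\ref{d3}). Thus
\[
\vc F=(\partial_t\vv+\vv\cdot\Grad\vv+\Grad\Pi)+\vv\cdot\Grad\vV+\vV\cdot\Grad\vU .
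\]
The first group vanishes for $z\le0$, so it is bounded by $CAz_+\le CA(\theta_++Y)$. The remaining terms are bounded by $C(A+B)B$. As $\theta_+\le\min\{2,\Theta_+\}$, we get $|\vc F|\le C\sqrt{\Theta_+}+Cf_0$.

For $z\ge1/2$ there is no cancellation, and we only have $|\vc F|\le C(1+B)^2/\ep$. But in this region $\theta\ge1/4$, whence $\sqrt\Theta\ge1/(2\ep)$. In both regions, therefore,
\begin{equation}\label{c6}
|\vc F|\le C(1+B)^2\sqrt{\Theta_+}+Cf_0 .
\end{equation}

By (\ref{c5}) and (\ref{c6}), hypothesis (\ref{e2}) holds with $\lambda=C(1+\|B\|_\infty)^2$ and $f=Cf_0$. In view of (\ref{d4}) and (\ref{c3}),
\[
\int_0^T\big(\lambda+\nu\lambda^2+\|f\|_\infty^2\big)\dt\le C+C_\sigma(\sqrt\ep+\nu),\qquad \int_0^T\|f\|_2^2\dt\le C_\sigma\ep|\log\ep| .
\]
Thanks to the decay of the wave, the exponential factor in (\ref{e3}) is thus bounded independently of $\sigma$ once $\ep$ is small. Moreover, $\|D_\vU\vU\|_{L^2(\Omega)}\le C_\sigma/\ep$. Proposition \ref{P2} gives
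\begin{equation}\label{c7}
\esssup_{(0,T)}\E\le C\,\E(0)+C_\sigma\Big(\ep|\log\ep|+\nu+\frac\kappa{\delta\ep^2}\Big).
\end{equation}

\subsubsection{Initial data}

We have $|\sqrt\vr-\ochi|^2\le|\vr-\ochi|\le|\chi-\ochi|+\kappa$. By (\ref{p2}) and (\ref{m2}), at $t=0$ and for a.a.\ $t\in(0,T)$,
\begin{equation}\label{c8}
\frac1\delta\intO{|\sqrt\vr-\ochi|^2|\vU|^2}\le C\ep\|\vU^\sharp\|_4^2+\frac{2\kappa}\delta\|\vU^\sharp\|_2^2\le C_\sigma\Big(\ep+\frac\kappa\delta\Big).
\end{equation}
At $t=0$ we write
\begin{gather*}
\sqrt{\vr_{0,\ep}}\,(\vu_{0,\ep}-\vU)=(\sqrt{\vr_{0,\ep}}\,\vu_{0,\ep}-\ochi\vu_0)+\ochi(\vu_0-\vU)+(\ochi-\sqrt{\vr_{0,\ep}})\vU,\\
d(\chi_{0,\ep}|\eta)\le d(\chi_{0,\ep}|\delta\ep\zeta_0)+\delta\ep|\zeta_0-\zeta_\sigma|+|\delta\ep\zeta_\sigma-\eta| .
\end{gather*}
Then (\ref{m1}), (\ref{e4}), (\ref{c1}), (\ref{c4}) and (\ref{c8}) show that $\limsup_{\ep\to0}\E(0)\le C\sigma^2$. By (\ref{c7}) and (\ref{i6}),
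\begin{equation}\label{c9}
\limsup_{\ep\to0}\ \esssup_{(0,T)}\E\le C\sigma^2 .
\end{equation}

\subsection{Conclusion}

We have
\[
|\sqrt\vr\,\vu-\ochi\vv|\le\sqrt\vr\,|\vu-\vU|+|\sqrt\vr-\ochi||\vU|+C\ochi B,\qquad d(\chi|0)\le d(\chi|\eta)+Y .
\]
By (\ref{e4}) and (\ref{c8}), the bracket in (\ref{m3}) is therefore at most
\[
C\E(t)+C_\sigma\Big(\ep+\frac\kappa\delta\Big)+C\|B(t)\|^2_{L^2(K)} .
\]
The last term tends to zero uniformly for $t\ge t_0$, by (\ref{d4}). Hence (\ref{c9}) bounds the upper limit in (\ref{m3}) by $C\sigma^2$. Since $\sigma>0$ is arbitrary, (\ref{m3}) follows.

If $\zeta_0=0$ and $\vu_0=\vv_0$, we take $\zeta_\sigma=\varphi_\sigma=0$. Then $B=0$ and $\|D_\vU\vU\|_{L^2(\Omega)}\le C$. The last term in (\ref{c7}) becomes $\kappa/\delta$, and no localization in space or time is needed. Theorem \ref{T1} is proved.

\section{Convergence at Froude number one}
\label{f}

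\subsection{The Saint-Venant system}

We prove Theorem \ref{T2}. Take $\vU=\mathcal U[\vv]$ and $Q=\zeta$, so that $\Theta=z/\delta-\zeta$. Then (\ref{e1}) holds with $\eta=\delta\zeta$ and $L=1+\sup|b|+\sup|\zeta|$. We assume $L\delta\le1/4$.

Let $A(t,x_h)$ be the sum of the moduli of $\partial_t^j\nabla_h^l\vv$ for $j\le1$, $l\le2$. It is bounded in $L^2\cap L^\infty(\R^2)$, and $|\vU|+|\Grad\vU|+|D_\vU\vU|\le CA$. Consider the residuals
\[
R_1=\partial_t\zeta+\Divh\big((\zeta-b)\vv\big),\qquad \vc R_2=\partial_t\vv+\vv\cdot\nabla_h\vv+\nabla_h\zeta .
\]
They are bounded, Lipschitz in $x_h$, and zero in $W(t)$. Since $z/\delta>b$ in $\Omega$, condition (\ref{m4}) gives
\begin{equation}\label{f1}
|R_1|+|\vc R_2|^2\le C(b-\zeta)_+\le C\Theta_+\quad\mbox{in } \Omega .
\end{equation}
This is the only place where the shoreline plays a role.

For $z\le1/2$ we have $\vU_h=\vv$ and $U_3=-(z-\delta b)\Divh\vv+\delta\vv\cdot\nabla_hb$. A direct computation gives
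\[
D_\vU\Theta=-\Theta\,\Divh\vv-R_1,\qquad \vc F=[\vc R_2,\,D_\vU U_3],\qquad |U_3|+|D_\vU U_3|\le C(|z|+\delta)A .
\]
Throughout $\Omega$ we have $|z|\le\delta\Theta_++L\delta$ and $\delta\Theta_+\le2$. Hence
\begin{equation}\label{f2}
(|z|+\delta)A\le C\big(\sqrt{\Theta_+}+\delta A\big).
\end{equation}
For $z\ge1/2$ we have $\Theta\ge1/(4\delta)$, while $|\vc F|\le C$ and $|D_\vU\Theta|\le C/\delta$. Together with (\ref{f1}) and (\ref{f2}), this shows that (\ref{e2}) holds with $\lambda=C$ and $f=C\delta A$. Proposition \ref{P2} yields
\[
\esssup_{(0,T)}\E\le C\big(\E(0)+\delta^2+\nu+\kappa/\delta\big).
\]

It remains to compare $\E$ with $\mathcal I$. The same estimates show that $|\vU-[\vv,0]|$ is bounded both by $CA$ and by $C(\sqrt{\Theta_+}+\delta A)$. We use the first bound in the air and the second, with (\ref{e5}), in the water:
\begin{equation}\label{f3}
\frac1\delta\intO{\vr\,|\vU-[\vv,0]|^2}\le C\Big(\Pot+\delta^2+\frac\kappa\delta\Big).
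\end{equation}
Here $\Pot=\delta^{-2}\|d(\chi|\delta\zeta)\|_2^2$. Thus each of $\E$ and $\mathcal I$ is bounded by a constant times the other plus $C(\delta^2+\kappa/\delta)$, and (\ref{m5}) follows.

\subsection{The water wave system}

We prove Theorem \ref{T3}. Let $\tilde Q$ be a regular extension of $P+z$, and put $\tilde\Theta=z-\tilde Q$. On the surface, $\tilde\Theta=0$ and $\partial_z\tilde\Theta\ge c_*$. Since $\partial_z^2\tilde\Theta$ is bounded, there is $r>0$ such that
\[
\tilde\Theta\ge\frac{c_*}2(z-\eta)\qquad\mbox{for } 0\le z-\eta\le2r .
\]
Let $\gamma$ be smooth, with $0\le\gamma\le1$, $\gamma=1$ on $(-\infty,r]$ and $\gamma=0$ on $[2r,\infty)$. We take
\[
\vU=\mathcal U[\vv_h],\qquad Q=\eta+\gamma(z-\eta)\,(\tilde Q-\eta).
\]
Then $\Theta=\gamma\tilde\Theta+(1-\gamma)(z-\eta)$, with $\gamma$ evaluated at $z-\eta$, and $\Theta=-P$ in the water. Hence (\ref{e1}) holds for some $L$.

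The functions $\vc F$ and $D_\vU\Theta$ are uniformly Lipschitz in $z$. By (\ref{m6}), $\vc F$ vanishes in the water. By the two conditions at $z=\eta$, $D_\vU\Theta$ vanishes on the surface. Therefore
\[
|\vc F|\le C(z-\eta)_+\le C\sqrt{\Theta_+},\qquad |D_\vU\Theta|\le C|z-\eta|\le C|\Theta| .
\]
This is (\ref{e2}) with $\lambda=C$ and $f=0$. By (\ref{e4}), $\E$ and $\mathcal J$ are comparable, and Proposition \ref{P2} completes the proof of Theorem \ref{T3}.

\end{document}
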